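# A LOGARITHMIC DELAY IN CRYSTAL EVAPORATION WITH SCHWOEBEL EFFECT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the evaporation of a crystal corner in the step model of Burton, Cabrera and Frank, with an inverse Schwoebel effect of any finite strength. For every square-summable perturbation of the initial terrace widths, we prove that the widths converge to Frank's profile uniformly, up to the terrace next to the facet. The upper terraces follow a logarithmic law whose constant is independent of the initial state. We also find the first departure from Frank's profile, a delay growing like $\ln t$ with an explicit coefficient. Without the Schwoebel effect the constant is not universal.

## 1. Introduction

When a facet meets an evaporating vicinal face, the steps near the corner separate and the corner becomes rounded. Frank's kinematic theory [2] describes this on large scales. Its validity for the first few steps is less clear, since the ratio of successive step densities does not tend to one there.

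Pagonabarraga, Villain, Elkinani and Gordon [1] studied this question in the Burton–Cabrera–Frank model [3]. They assumed that the upper terrace widths diverge and found solutions $l_n=\kappa^{-1}\ln(B_nt)$ of the resulting simplified equations. The constant $B_1$ remained free and was chosen by comparison with a numerical solution. Here we prove the logarithmic law for the full equations, identify what selects $B_1$, and compute the next terms.

We use the model of [1], with length unit $1/\kappa$ and time unit $1/(\kappa^2D\rho_0)$. Set $a=\kappa D/D'$ and $b=\kappa D/D''$, where $D'$ and $D''$ are the attachment rates on the two sides of a step. The inverse Schwoebel effect corresponds to $a>b$. The step positions $x_n$ and the widths $l_n=x_{n+1}-x_n$, for $n\ge1$, obey

$$\dot x_n=-\varphi_l(l_{n-1})-\varphi_r(l_n)+\lambda_{n-1}-\lambda_n,\qquad l_0=\infty,\quad\lambda_0=0,\tag{1}$$

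$$\varphi_l=\frac{\cosh l-1+a\sinh l}{Z},\qquad \varphi_r=\frac{\cosh l-1+b\sinh l}{Z},\qquad Z=(1+ab)\sinh l+(a+b)\cosh l .\tag{2}$$

The multipliers $\lambda_n$ prevent steps from crossing: $l_n\ge0$, $\lambda_n\ge0$ and $\lambda_nl_n=0$. They give the velocity of a bunch of steps used in [1] (Appendix A).

Let $l_*$ be the width far from the corner and put $c_*=(\varphi_l+\varphi_r)'(l_*)$. Frank's profile $L$ is defined by

$$(\varphi_l+\varphi_r)'(L(\xi))=\xi\quad(0<\xi\le c_*),\qquad L(\xi)=l_*\quad(\xi\ge c_*).\tag{3}$$

**Theorem.** *Let $0<b<a<\infty$, $l_*>0$, $l_n(0)\ge0$ and $\sum_n(l_n(0)-l_*)^2<\infty$. Then, as $t\to\infty$:*

*(i) Steps cease to touch after a finite time, and $\sup_{n\ge1}|l_n(t)-L(n/t)|\to0$.*

*(ii) There is a constant $t_*$ such that, for every $\zeta>0$ and uniformly in $1\le n\le\sqrt t$,*

$$l_n(t)=\ln\frac{4t}{(1+a)(1+b)n}-\frac{a^2-b^2}{8}\,\frac{\ln t}{t}+\frac{(a^2+b^2-2)n-4t_*}{4t}+O\big(n^{1/2}t^{-5/4+\zeta}\big).\tag{4}$$

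*(iii) The facet edge satisfies $x_1(t)=-\big(\frac1{1+a}+\frac1{1+b}\big)t+\frac12\ln t+\mathrm{const}+O(t^{-1}\ln t)$.*

No smallness is required of the perturbation. The unperturbed corner of [1] is included.

The closest later work that we know concerns the Volterra lattice, to which (1) reduces when $a=b$. Adler and Shabat [4] solved it exactly on the half-line with constant data. Adler and Suleimanov [5] obtained formal self-similar expansions and also considered other lattices without dissipation. Rarefaction in the Toda lattice has been treated by inverse scattering [6]. For $a>b$ there is a dissipative term and these exact methods are unavailable. Margetis and Nakamura [7] derived formal expansions near facets in other step models.

Our proof uses the relative entropy method of Dafermos and DiPerna [8]. It also uses a monotonicity formula of Morawetz type [9], which we build from the second conserved density of the Volterra lattice.

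Section 2 introduces the variables. Section 3 bounds the distance to Frank's profile, and Section 4 completes the proof. Section 5 shows that the theorem fails for $a=b$. The longer calculations are in the appendices.

## 2. The continuum model and Frank construction

We write $\nabla X_n=X_{n+1}-X_n$, $\Delta X_n=X_{n+1}-2X_n+X_{n-1}$ and $\partial_\tau=t\,d/dt$. The constants $C,c>0$ are independent of $n$ and $t$. The notation $X\asymp Y$ means $cY\le X\le CY$.

Define $w(l)$ and $\omega(l)$ by

$$\varphi_l(\infty)-\varphi_l(l)=w+\omega,\qquad \varphi_r(\infty)-\varphi_r(l)=w-\omega .$$

Then (1) gives

$$\dot l_n=w_{n+1}-w_{n-1}-\Delta(\omega+\lambda)_n,\qquad w_0=\omega_0=0 .\tag{5}$$

Appendix A shows that $m=-dw/dl$ and $\omega$ are smooth functions of $w$ on $[0,w(0)]$, and that

$$m\asymp w\asymp e^{-l},\quad m'(w)\asymp1,\quad m'(0)=1,\quad\omega'(w)\asymp w,\quad\omega=\nu w^2+O(w^3),\quad\nu=\tfrac14(a^2-b^2).\tag{6}$$

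Thus $\omega$ acts as a viscosity that vanishes on wide terraces.

Let $\bar l_n=L(n/t)$, $\bar w_n=w(\bar l_n)$ and $\bar w_0=0$. We call the region $n\le c_*t$ the *fan*. There $m(\bar w_n)=n/2t$ and $\dot{\bar l}_n=1/(t\,m'(\bar w_n))$. Everywhere, $\bar w_n\asymp\min(n/t,1)$ and $|\nabla\bar w|\le C/t$. The residual of Frank's profile is

$$r_n=\dot{\bar l}_n-(\bar w_{n+1}-\bar w_{n-1})+\Delta\omega(\bar w)_n.\tag{7}$$

By Taylor's formula, for $n\le c_*t-1$ the quantity $S_n=2t^2r_n$ is a smooth function of $(n/t,1/t)$, equal to $\nu$ at the origin. The residual is $O(1/t)$ for $|n-c_*t|<1$ and vanishes beyond.

We use the variables

$$\delta_n=l_n-\bar l_n,\qquad u_n=w_n-\bar w_n,\qquad f_n=2tu_n,\qquad d_n=\nabla f_n,\qquad s_n=w_n+w_{n+1},$$

with $u_0=f_0=0$. The relative entropy is

$$\eta_n=\int_{\bar l_n}^{l_n}(\bar w_n-w(l))\,dl=\int_{\bar l_n}^{l_n}(l_n-l)\,m\,dl .$$

With $h(\delta)=e^{-\delta}-1+\delta$, the relations (6) imply

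$$\eta_n\asymp\bar w_nh(\delta_n),\qquad u_n^2\le C(\bar w_n+|u_n|)\eta_n\le C\eta_n.\tag{8}$$

Since $\ln m$ is Lipschitz in $l$, in the fan we also have

$$f_n=-n\delta_n\,e^{O(\delta_n)},\qquad t\eta_n=\frac{f_n^2}{4n}\,e^{O(\delta_n)}.\tag{9}$$

## 3. Approach to the continuum profile

### 3.1 Entropy estimates

Put $\mathcal E=\sum\eta_n$ and $\mathcal E_{\rm fan}=\sum_{n\le c_*t}\eta_n$. The next two lemmas are proved in Appendix B.

**Lemma 1.** *For $t\geq1$, $\mathcal E$ is bounded. Moreover $\|u\|_\infty\to0$ and $\int_1^\infty(\mathcal E_{\rm fan}+\|u\|_\infty)\,dt/t<\infty$.*

In particular $w_n<w(0)$ for all $n$ at large times, so steps no longer touch and $\lambda=0$. From now on $t$ is large.

Lemma 1 does not control $\delta_1$, because $\bar w_1\asymp1/t$. We therefore localize with the weights

$$g_n=\min\{1,(R/n)^\Lambda\},\qquad A_n=(n+N)^{-\sigma},$$

where $1\le R\le t$, $\Lambda\ge4$, $N\ge1$ and $0\le\sigma<1$. The radius $R$ may depend on time.

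**Lemma 2.** *For $G=Ag$, the quantity $H=t\sum G\eta$ satisfies*

$$\begin{aligned}\partial_\tau H\le{}&\sum\Big[t\eta\,\partial_\tau G-\tfrac14|\nabla G|f_nf_{n+1}-cGsd^2+C\frac{(\nabla G)^2}{G}sf^2\Big]\\&+C\big(\sqrt{R/t}+\|u\|_\infty\big)H+C(R/t)^{3/2}+Ct(R/t)^{\Lambda/2}.\end{aligned}\tag{10}$$

### 3.2 Terraces far from the facet

We claim that, for every $\gamma>1/2$,

$$\sup_{n\ge t^\gamma}|\delta_n(t)|\to0.\tag{11}$$

Fix a large $M$. At a time $T\to\infty$, Lemma 1 gives the claim for $n\ge T/2M$. Now take an integer $R\in[T^\gamma,T/2M]$. By Lemma 1 there is $t_0\in[MR,2MR]$ with $\mathcal E_{\rm fan}(t_0)=o(1)$. Apply (10) on $[t_0,T]$ with this constant $R$, with $\Lambda=4$ and $\sigma=0$.

The first term in brackets vanishes. The second can be positive only if $n\ge R$ and $f_nf_{n+1}<0$. In that case $s_n\ge\bar w_n\ge cR/t$ and $|f_nf_{n+1}|\le d_n^2$. Since $|\nabla g|\le4g/R$ and $R^2/t\to\infty$, the third term absorbs the second. By (8), the fourth sums to at most $CtR^{-2}H$.

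All coefficients of $H$ have bounded integrals with respect to $dt/t$. Gronwall's inequality therefore gives

$$cR\,h(\delta_R(T))\le H(T)\le C\big(H(t_0)+1+R^2/t_0\big)\le C\big(MR\,\mathcal E_{\rm fan}(t_0)+1+R/M\big),$$

with $C$ independent of $M$. Hence $h(\delta_R(T))\le C/M+o(1)$ uniformly in $R$. Letting $M\to\infty$ proves (11).

### 3.3 A bound up to the facet

Now take $R=t^\gamma$ with $1/2<\gamma<1$, and take $\Lambda$ large. Write $|\nabla G|=A_{n+1}|\nabla g|+g|\nabla A|$. For $n$ in the fan, we claim that

$$t\eta_nA_n\partial_\tau g_n-\tfrac14A_{n+1}|\nabla g_n|f_nf_{n+1}-cG_ns_nd_n^2\le0 .$$

The first two terms vanish unless $n>R-1$. There (11) gives $\delta_n=o(1)$ and $s_n\ge cR/t$. Also $A_{n+1}\sim A_n$ and $\partial_\tau g_n\le(\gamma+o(1))\,n|\nabla g_n|$. By (9), the first term is at most $\frac14(\gamma+o(1))A|\nabla g|f_n^2$.

Since $\gamma<1$ and $f_nf_{n+1}=f_n^2+f_nd_n$, the first two terms total at most $CGd^2/R$. The third absorbs this, which proves the claim. Outside the fan, the first two terms sum to $O(t(R/t)^\Lambda)$. Thus

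$$\partial_\tau H\le-\tfrac14\sum g|\nabla A|f_nf_{n+1}+C\sum\frac{(\nabla A)^2}{A}gsf^2+C\Big(\sqrt{\frac Rt}+\frac t{R^2}+\|u\|_\infty\Big)H+C\Big(\frac Rt\Big)^{3/2}.\tag{12}$$

For $\sigma=0$ both sums vanish, so $H$ is bounded. By (8), $nh(\delta_n)\le C$ for $n\le t^\gamma$. Together with (9) and (11), this gives

$$\sup_n|\delta_n|\le C,\qquad n+f_n\asymp n,\qquad\sum_{n\le t^\gamma}\frac{f_n^2}{n}\le C.\tag{13}$$

For the middle relation, use $|f_n|\le n/2$ when $n$ is large, and $n+f_n=2tw_n+O(1/t)$ when $n$ is bounded.

## 4. Upper ledges at long times

### 4.1 The equation near the facet

From now on $R=t^{1/2+\varepsilon}$ with $\varepsilon$ small. The *window* is the region $n\le t^{1/2+2\varepsilon}$. All summands below are polynomially bounded in $n$ and $t$, apart from the factor $g$. We choose $\Lambda=\Lambda(\varepsilon)$ so large that sites outside the window contribute $O(t^{-10})$, and we omit such terms.

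We write $X\prec Y$, or $X=O_\prec(Y)$, if for each $\zeta>0$ we have $|X|\le Ct^\zeta Y$ in the window once $\varepsilon$ is small enough. A bound on a sum weighted by $g$ gives an unweighted bound in the window with parameter $\varepsilon/2$. We therefore decrease $\varepsilon$ at each of the finitely many stages.

Finally, $[X]$ denotes the maximum of $|X_k|$ over sites $k\geq0$ within a fixed distance of $n$. By (13), $[f]\le C\sqrt{n+1}$ in the window.

Appendix C shows that, in the window,

$$\partial_\tau f_n=\tfrac12(n+f_n)(f_{n-1}-f_{n+1})+\frac{\nu n}{2t}\Delta(nf)_n+\frac{(n+f_n)S_n}{2t}+E_n,\tag{14}$$

where $E_0=0$ and

$$|E_n|\le C\Big(\frac nt[f][d]+\frac{[f]^2}t+\frac{n^3}{t^2}[\nabla^2f]+\frac{n^2}{t^2}[d]+\frac n{t^2}[f]\Big).\tag{15}$$

Let $F_n=\frac12f_n(f_{n-1}-f_{n+1})+(n+f_n)S_n/2t+E_n$.

In this section $G=Bg$, with $B_n=(n+N)^{-\theta}$ and $0\le\theta<1$. Define

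$$\mathcal A=\sum_{n\ge0}Gd^2,\qquad \Gamma_n=-6\int_0^{f_n}\frac{y^2\,dy}{n+y},\qquad K=\mathcal A+\sum_{n\ge1}G\Gamma .$$

By (13), $|\Gamma_n|\le C|f_n|^3/n$. For $j=2,3$, put $p_n=(n+1)\cdots(n+j-1)$ and $\mathcal A_j=\sum pg(\nabla^jf)^2$.

**Lemma 3.** *With the displayed constants $C$ independent of $N$,*

$$\partial_\tau\mathcal A\le-(1-\theta-o(1))\mathcal A+C\sum\big(G|d|+|\nabla G|[f]\big)[d]^2+O_\prec(t^{-3/2}),\tag{16a}$$

$$\partial_\tau K\le-(1-\theta-o(1))\mathcal A+C\sum G\Big(\frac1{n+N}+\frac nt\Big)[f]^3+O_\prec(t^{-1/2}),\tag{16b}$$

$$\partial_\tau\mathcal A_j\le-(j-o(1))\mathcal A_j+\ln t\sum pg(\nabla^jF)^2 .\tag{16c}$$

The proof is in Appendix C. The correction $\Gamma$ cancels the term $\sum Gd^3$, which allows (16b) to be used for large perturbations.

### 4.2 Convergence

Take $\theta=3/4$ and $\sigma=2/9$, and let $H=t\sum Ag\eta\asymp\sum Agf^2/n$. By (13), $s_n\le C(n+1)/t$, so the second sum in (12) is $O(H/t)$. Therefore

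$$\partial_\tau H\le-\tfrac14\sum g|\nabla A|f_nf_{n+1}+o(1)H+O_\prec(t^{-3/4}).\tag{17}$$

Set $\chi_n=(B_n/A_n)[f](1+n^2/t)$, and let $\chi$ be its maximum in the window. Since $\theta-\sigma=\frac12+\frac1{36}$, for small $\varepsilon$ we have $\chi_n\le C(n+N)^{-1/72}$. The cubic sum in (16b) is at most $C\chi\sum g|\nabla A|f^2$. Also $|K-\mathcal A|\le C\chi H$.

First choose $N$ large. Then $\chi$ and $|\nabla A|/B$ are small, so $K+H\asymp\mathcal A+H$. Add (16b) and (17), and use $f_nf_{n+1}\ge\frac12(f_n^2-d_n^2)$. Since $|\nabla A|\ge c_NA/n$ for $n\ge1$, we get

$$\partial_\tau(K+H)\le-c_N'(K+H)+O_\prec(t^{-1/2}).$$

Hence $H\to0$, and $\delta_n\to0$ for each fixed $n$. The bound $nh(\delta_n)\le C$ and (11) make this convergence uniform. **This proves part (i).**

To obtain a definite rate, repeat the argument with $N=1$. Now $\chi\to0$, by the pointwise convergence just proved. By (9), $H=(1+o(1))\sum Agf^2/4n$. Furthermore $|\nabla A_n|\sim\sigma A_n/n$ for large $n$, and any fixed $f_n^2$ is bounded by a multiple of $\mathcal A$. So, for each $\zeta>0$, (17) yields

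$$\partial_\tau H\le-(\sigma-\zeta)H+C_\zeta\mathcal A+O_\prec(t^{-3/4}).$$

Since $1-\theta>\sigma$, for small $\mu>0$ the quantity $V=K+\mu H\asymp\mathcal A+H$ satisfies

$$\partial_\tau V\le-(\sigma-2\zeta)V+O_\prec(t^{-1/2}).$$

Thus $H\prec t^{-2/9}$. Removing the weight $A$ gives, in the window,

$$\sum f_n^2/n\prec t^{-1/9}.\tag{18}$$

### 4.3 Decay of the gradient

Now take $\theta=0$ and $N=1$. By (18), $\sum f^2\prec t^{7/18}$. As $g$ is nonincreasing,

$$g_n^{1/2}f_n^2\le\sum_{k<n}g_k^{1/2}|d_k|\,|f_k+f_{k+1}|\prec t^{7/36}\mathcal A^{1/2}.$$

Consequently both $|K-\mathcal A|$ and the cubic sum in (16b) are

$$\prec t^{-1/9}\max g^{1/4}|f|\prec t^{-1/72}\mathcal A^{1/4}.$$

By Young's inequality, each is at most $\frac14\mathcal A+O_\prec(t^{-1/54})$. Then $\partial_\tau K\le-\frac25K+O_\prec(t^{-1/54})$, so $\mathcal A\prec t^{-1/54}$.

It follows that $d\to0$ uniformly in the window. Also $|\nabla g|[f]\le CgR^{-1/2}$. The sum in (16a) is therefore $o(1)\mathcal A$, and we conclude that

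$$\sum d_n^2\prec t^{-1},\qquad f_n^2\prec n/t\prec t^{-1/2}.\tag{19}$$

### 4.4 The delay

Put $q=\nabla^2f$. By the Leibniz rule, the first two terms of $F$ contribute $O([f][q]+[q]/t+t^{-2})$ to $\nabla^2F$. Inserting (19) in (15) gives

$$\sum(n+1)g[E]^2\prec t^{-2}+t^{-1}\mathcal A_2 .$$

The last sum in (16c) is thus $\prec t^{-2}+t^{-1/2}\mathcal A_2$. Hence $\mathcal A_2\prec t^{-2}$.

At $n=1$ we have $f_2=2f_1+q_0$, and (14) reads

$$\partial_\tau f_1=-f_1-\tfrac12q_0+\frac\nu{2t}+O\big(([f]+1/t)^2\big).\tag{20}$$

Here $[f]\prec t^{-1/2}$ and $q_0\prec t^{-1}$, so $f_1\prec t^{-1}$. By Cauchy–Schwarz, $\sum|q|\prec t^{-1}$. Therefore $d_n\prec1/t$ and $f_n\prec n/t$ throughout the window.

Now (15) improves to $E\prec t^{-2}+t^{-1/2}[q]$. A further use of the Leibniz rule gives

$$\nabla^3F\prec t^{-1/2}[\nabla^3f]+[q]^2+t^{-1/2}[q]+t^{-2}.$$

We have $\sum(n+1)^2q^4\prec t^{-4}$, $\sum(n+1)^2q^2/t\prec t^{-5/2}$ and $\sum(n+1)^2t^{-4}\prec t^{-5/2}$. So (16c) gives $\mathcal A_3\prec t^{-5/2}$.

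The bound on $\mathcal A_2$ provides $k\in[\sqrt t,2\sqrt t]$ with $q_k\prec t^{-3/2}$. For $n\le\sqrt t$, Cauchy–Schwarz then yields

$$|q_n|\le|q_k|+\sum_{i=n}^{k-1}|\nabla^3f_i|\prec(n+1)^{-1/2}t^{-5/4}.$$

Equation (20) becomes $\partial_\tau(tf_1)=\nu/2+O_\prec(t^{-1/4})$. Integrating it, and summing the bound on $q$ twice, we obtain a constant $t_*$ such that

$$f_n=\frac nt\Big(\frac\nu2\ln t+t_*\Big)+O_\prec\big(n^{3/2}t^{-5/4}\big),\qquad n\le\sqrt t.$$

By (9), $\delta_n=-f_n/n+O_\prec(t^{-2})$. The expansion (A2) of $L$ now gives **part (ii)**. Finally,

$$\dot x_1=-\varphi_l(\infty)-\varphi_r(\infty)+w_1-\omega_1,\qquad w_1-\omega_1=\frac1{2t}+O(t^{-2}\ln t).$$

Since $\varphi_l(\infty)=1/(1+b)$ and $\varphi_r(\infty)=1/(1+a)$, integration gives **part (iii)**. ∎

## 5. Symmetric model

The hypothesis $a>b$ cannot be weakened to $a\ge b$. The construction below uses classical facts about the Volterra lattice.

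**Proposition.** *Let $a=b>0$ and $\beta>-1/2$, and put $\vartheta_n=1-(-1)^n$. There are positive initial widths $l_n(0)=l_*+O(1/n)$ for which steps never touch and, for each fixed $n$,*

$$l_n(t)=\ln\frac{4t}{(1+a)^2(n+\beta\vartheta_n)}+o(1).$$

*Proof.* For $a=b$, the formulas (2) give $\omega=0$ and $m=w+kw^2$ with $k=(a^2-1)/2$. As long as steps do not touch, the Miura variables $U_n=w_n(1+kw_{n+1})\asymp w_n$ satisfy

$$\dot U_n=U_n(U_{n-1}-U_{n+1}),\qquad U_0=0.$$

Let $\mu$ be an even measure with infinite compact support. The coefficients in the recurrence $xP_n=P_{n+1}+U_nP_{n-1}$ for the monic orthogonal polynomials of $e^{-tx^2}d\mu$ solve this lattice [10]. Bounded solutions are unique.

Take $d\mu=|x|^{2\beta}(x_0^2-x^2)^{1/2}dx$ on $[-x_0,x_0]$. The generalized Gegenbauer coefficients [11] are

$$U_n(0)=x_0^2\,\frac{(n+\beta\vartheta_n)(n+1+\beta\vartheta_n)}{4(n+\beta)(n+1+\beta)}=\frac{x_0^2}4+O(1/n).$$

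For small $x_0$, the equations $w_n=U_n(0)/(1+kw_{n+1})$ define a contraction on sequences with values in $[0,2x_0^2]$. Its fixed point is positive and converges at rate $O(1/n)$. This gives the initial widths. Since $U_n(t)\le x_0^2$, steps never touch.

After the substitution $x=y/\sqrt t$, the normalized moments converge to those of $|y|^{2\beta}e^{-y^2}dy$. The recurrence coefficients of that weight are $(n+\beta\vartheta_n)/2$ [11]. Hence $w_n\sim U_n\sim(n+\beta\vartheta_n)/2t$, which is the assertion. ∎

Thus every positive value of the free constant $B_1$ of [1] occurs in the symmetric model, within the class of initial data allowed in the theorem.

## 6. Conclusion

With any finite inverse Schwoebel effect, Frank's profile describes all terrace widths at long times, including the first. The logarithmic law is its limit for small $n/t$. The constant $B_1$ is selected by the terms of order $e^{-2\kappa l}$, which were dropped in the corresponding calculation of [1]. However weak these terms are, they damp the alternation of odd and even widths that survives in the symmetric model.

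The same terms delay the upper terraces, which follow Frank's profile evaluated at the time $t-\frac18(a^2-b^2)\ln t-t_*$. We have not treated the normal Schwoebel effect, for which the uniform train is linearly unstable, nor the limit $a=\infty$, nor grooves.

## Appendix A. Step velocities and collisions

Differentiating (2) and using $Z'^2-Z^2=(1-a^2)(1-b^2)$ gives

$$\varphi_l'=\frac{Z'+a^2-1}{Z^2},\qquad\varphi_r'=\frac{Z'+b^2-1}{Z^2},\qquad(\varphi_l+\varphi_r)''=-2Z\varphi_l'\varphi_r'.\tag{A1}$$

Both first derivatives are positive, because $Z'\ge1+ab$. Hence $m=\frac12(\varphi_l'+\varphi_r')$ is positive, and so are

$$m'(w)=\frac{Z\varphi_l'\varphi_r'}{m},\qquad \omega'(w)=\frac{a^2-b^2}{2Z^2m}.$$

Put $y=2e^{-l}/((1+a)(1+b))$. Then $w$, $m$ and $\omega$ are rational in $y$, without poles for $0\le l\le\infty$. Both $Z$ and $Z'$ equal $y^{-1}(1+O(y^2))$. It follows that

$$w=y+O(y^2),\qquad \omega=\nu y^2+O(y^4),\qquad 2m=2y+(a^2+b^2-2)y^2+O(y^3).$$

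As $dw/dy=m/y>0$, these facts prove (6). Solving $2m=\xi$ gives

$$L(\xi)=\ln\frac4{(1+a)(1+b)\xi}+\frac{a^2+b^2-2}4\,\xi+O(\xi^2).\tag{A2}$$

For existence, put $X_n=x_n-x_n(0)+(\varphi_l+\varphi_r)(l_*)t$. In $\ell^2$, equation (1) has the form $\dot X\in\Phi(X)-\partial I(X)$. Here $\Phi$ is Lipschitz and $I$ is the indicator function of the closed convex set $\{l_n\ge0\text{ for all }n\}$. Such an inclusion has a unique global solution, locally Lipschitz in time [12, Chap. III].

Since $l_n\to l_*>0$, only finitely many constraints are active at a given time, and the $\lambda_n$ are their multipliers. For almost every $t$, steps in contact have equal velocities. Summing (1) over a bunch of $p$ steps shows that its speed is the sum of its two outer fluxes divided by $p$. Partial sums give $0\le\lambda_n\le\varphi_l(\infty)+\varphi_r(\infty)$.

## Appendix B. Proof of the entropy estimates

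Put $\rho_n=\omega(w_n)-\omega(\bar w_n)$ and

$$\pi_n=u_n+m(\bar w_n)\delta_n=\int_{\bar l_n}^{l_n}(l_n-l)\,m'(w(l))\,m\,dl .$$

Then $\dot\eta=-u(\dot l-\dot{\bar l})-\dot{\bar l}\pi$. Equations (5) and (7) and summation by parts give

$$\frac d{dt}\sum G\eta=\sum\Big[\dot G\eta+\nabla G\,u_nu_{n+1}-\nabla(Gu)\nabla\rho+Gu(r+\Delta\lambda)-G\dot{\bar l}\pi\Big].\tag{B1}$$

In the fan, the integral for $\pi$ shows that $t\dot{\bar l}\pi\ge c\eta$ and $t\dot{\bar l}\pi\ge(1-C|u|)\eta$. Outside the fan, $\dot{\bar l}=0$ and $\bar w\asymp1$. So at every site

$$t\dot{\bar l}\pi\ge\big(1-C(\bar w+|u|)\big)\eta.\tag{B2}$$

The divided difference $\Theta_n$ of $\omega$ between $w_n$ and $w_{n+1}$ satisfies $\Theta_n\asymp s_n$. Comparing it with the divided difference for $\bar w$ gives

$$\nabla\rho_n=\Theta_n\nabla u_n+O\big((|u_n|+|u_{n+1}|)\,|\nabla\bar w_n|\big).\tag{B3}$$

**Proof of Lemma 1.** Take $G=1$. If $\lambda_n>0$, then $w_n$ is maximal, so $\Delta w_n\le0$ and $u_n\ge c$. Thus

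$$\sum u\Delta\lambda=\sum\lambda\Delta u\le C\|u\|_\infty\sum|\Delta\bar w|\le C\|u\|_\infty/t .$$

Likewise $\sum|ur|\le C\|u\|_\infty/t$.

Let $\mathcal D=\sum|\nabla u|^3$. We have $|\nabla u|\le s+|\nabla\bar w|$, and $\nabla\bar w=O(1/t)$ is supported on $O(t)$ sites. Hence $\mathcal D\le2\sum s(\nabla u)^2+Ct^{-2}$.

By Hölder's inequality and (8), the error in (B3) contributes at most $Ct^{-5/6}\mathcal D^{1/3}\mathcal E^{1/2}$. Summing the increments of $|u|^{7/3}$ gives $\|u\|_\infty^7\le C\mathcal D\mathcal E^2$. Young's inequality applied to (B1) now yields

$$\dot{\mathcal E}+c\mathcal D+\frac ct\mathcal E_{\rm fan}\le C\big(t^{-7/6}\mathcal E^{1/3}+t^{-5/4}\mathcal E^{3/4}+t^{-2}\big).$$

Therefore $\mathcal E$ is bounded, and $\mathcal E_{\rm fan}/t$ and $\|u\|_\infty^7$ are integrable. Hölder's inequality makes $\|u\|_\infty/t$ integrable. Since $\|u\|_\infty$ is uniformly Lipschitz in time, it tends to zero. ∎

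**Proof of Lemma 2.** Multiply (B1) by $t^2$. By (B2), its last term cancels the term $H$ produced by differentiating the prefactor $t$, up to $Ct\sum G(\bar w+|u|)\eta$. By (8), the error in (B3) has the same bound.

Write $\nabla(Gu)=G_{n+1}\nabla u+u_n\nabla G$. Applying Young's inequality to $u_n\nabla G\,\Theta\nabla u$ gives the last two terms in the brackets of (10).

Next, $t\sum G|u|\eta\le\|u\|_\infty H$. Splitting at $n=\sqrt{Rt}$ and using Lemma 1 gives

$$t\sum G\bar w\eta\le C\sqrt{R/t}\,H+Ct(R/t)^{\Lambda/2}.$$

It remains to bound the residual. By (8), $|u|\le C(\eta+\sqrt{\bar w\eta})$, and we have $\sum G\bar w\le CR^2/t$. Hence

$$t^2\sum G|ur|\le C\sum G|u|+Ct(R/t)^\Lambda\le CH/t+C(R/t)H^{1/2}+Ct(R/t)^\Lambda .$$

Finally, $(R/t)H^{1/2}\le\sqrt{R/t}\,H+(R/t)^{3/2}$. ∎

## Appendix C. Estimates near the facet

**Derivation of (14) and (15).** Let $M_n$ and $P_n$ be the divided differences of $m$ and $\omega$ between $\bar w_n$ and $w_n$. In the fan, (5) and (7) give the exact equation

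$$\partial_\tau f=\tfrac12(n+Mf)\big(f_{n-1}-f_{n+1}+\Delta(Pf)+S/t\big)+f\big(1-M/m'(\bar w)\big).$$

The last term is $O(f^2/t)$, and $M=1+O(n/t)$. Taylor's formula gives

$$Pf=\frac{\nu n}{t}f+\frac{n^2}{t^2}Q_1(n/t)f+\frac{f^2}tQ_2(n/t,f/t),$$

with smooth $Q_1$ and $Q_2$. The first term of $Pf$ produces the viscous term in (14).

After applying $n\Delta$, the $Q_1$ term is bounded by the last three terms of (15), and the $Q_2$ term by the first two. The remaining products are $(M-1)f(f_{n-1}-f_{n+1})$, $Mf\Delta(Pf)$ and $(M-1)fS/t$. They are bounded by the first, second and last terms of (15).

**The linear part.** Let $v=\nabla^jf$ with $1\le j\le3$, and let $p=1$ when $j=1$. We have $n\Delta(nf)_n=\nabla(n(n-1)d_{n-1})$. Taking $j$ differences of (14) therefore gives, for $n\ge0$,

$$\partial_\tau v_n=-\frac j2v_n+\frac12\big(nv_{n-1}-(n+j)v_{n+1}\big)+\frac{\nu n(n-1)}{2t}\Delta v_n+O\Big(\frac{n+1}t[v]\Big)+\nabla^jF_n .$$

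Multiply by $2pGv$ and sum, with $\theta=0$ if $j>1$. Because $(n+1)p_{n+1}=(n+j)p_n$, the transport term gives

$$\sum p_n(n+j)\nabla G_n\,v_nv_{n+1}.$$

The viscous term gives at most

$$-\frac ct\sum pGn^2(\nabla v)^2+o(1)\sum pGv^2 .$$

Split $\nabla G=B_{n+1}\nabla g+g\nabla B$. As in Section 3.3, the first part together with $\sum pBv^2\partial_\tau g$ is at most $C\sum_{n>R-1}pG(\nabla v)^2$. The viscous term absorbs this, since $R^2/t\to\infty$.

For the second part, which occurs only when $j=1$, convexity of $\sinh$ gives $(n+1)|\nabla B_n|\le\theta\sqrt{B_nB_{n+1}}$. This part is therefore at most $(\theta+o(1))\sum Gv^2$. Altogether,

$$\partial_\tau\sum pGv^2\le-(j-\theta-o(1))\sum pGv^2+2\sum pGv\,\nabla^jF.\tag{C1}$$

Young's inequality gives (16c).

**Proof of (16a).** Take $j=1$ in (C1). Summation by parts shows that the quadratic term of $F$ contributes exactly

$$-\sum Gd^3+\sum_{n\ge1}f_n\nabla G_{n-1}\,d_{n-1}d_n.\tag{C2}$$

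The source term has gradient $O((1+|d|)/t)$, so it contributes $o(1)\mathcal A+O_\prec(t^{-3/2})$.

Since $G$ is nonincreasing, $G_nf_n^2\le n\mathcal A$. Using this and $[f]^2\le C(n+1)$ in (15) gives $\sum G[E]^2\prec t^{-1/2}\mathcal A$. So $E$ contributes $o(1)\mathcal A$, which proves (16a).

**Proof of (16b).** The last three terms of (14) are $O(n^2[f]/t+n/t)$. Hence

$$\partial_\tau\Gamma_n=3f_n^2(f_{n+1}-f_{n-1})+O\Big(\frac nt[f]^3+\frac{f_n^2}t\Big).$$

The identity $-3f_nf_{n+1}d_n=d_n^3-\nabla(f^3)_n$ and summation by parts give

$$3\sum Gf_n^2(f_{n+1}-f_{n-1})=\sum Gd^3+O\Big(\sum|\nabla G|[f]^3\Big).$$

The first sum on the right cancels the first term of (C2). The other terms of (C2) and of this identity, and also $\sum\Gamma\,\partial_\tau G$, are bounded by $C\sum G[f]^3/(n+N)$. Finally, (13) gives $\sum Gf^2/t\prec t^{-1/2}$. This proves (16b). ∎

## References

[1] I. Pagonabarraga, J. Villain, I. Elkinani and M. B. Gordon, *Lattice effects in crystal evaporation*, arXiv:cond-mat/9311063.

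[2] F. C. Frank, in *Growth and Perfection of Crystals* (Wiley, 1958), p. 411.

[3] W. K. Burton, N. Cabrera and F. C. Frank, Phil. Trans. R. Soc. A **243**, 299 (1951).

[4] V. E. Adler and A. B. Shabat, *Volterra chain and Catalan numbers*, arXiv:1810.13198; *Some exact solutions of the Volterra lattice*, arXiv:1903.11901.

[5] V. E. Adler and B. I. Suleimanov, *Self-similar asymptotics in the decay problem for the Volterra lattice with zero boundary condition*, arXiv:2606.13137.

[6] P. Deift, S. Kamvissis, T. Kriecherbauer and X. Zhou, Comm. Pure Appl. Math. **49**, 35 (1996); I. Egorova, J. Michor and G. Teschl, arXiv:1701.02867.

[7] D. Margetis and K. Nakamura, Physica D **240**, 1100 (2011).

[8] C. M. Dafermos, Arch. Rational Mech. Anal. **70**, 167 (1979); R. J. DiPerna, Indiana Univ. Math. J. **28**, 137 (1979).

[9] C. S. Morawetz, Proc. R. Soc. A **306**, 291 (1968).

[10] M. Kac and P. van Moerbeke, Adv. Math. **16**, 160 (1975); J. Moser, Adv. Math. **16**, 197 (1975).

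[11] T. S. Chihara, *An Introduction to Orthogonal Polynomials* (Gordon and Breach, 1978), Chap. V.

[12] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert* (North-Holland, 1973).
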